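# A Reciprocity Law for the Quantum Schubert Calculus of Flag Varieties

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The purpose of this paper is to describe the individual rational curves that are counted by the quantum cohomology ring of a flag variety.

For the partial flag varieties of $SL_n(\Bbb C)$, this ring is determined by the quantum Pieri and Giambelli formulas of Ciocan-Fontanine [C-F], which extend work of Bertram and of Fomin, Gelfand and Postnikov [FGP]. These formulas express a general 3-point Gromov–Witten invariant as an alternating sum. One would like instead to attach a combinatorial object to each curve, and to count these objects. Positive rules are known for Grassmannians ([BKT], [BKPT]). For general flag varieties the problem is open.

In degree zero there has been decisive progress. Lam [L] gave a counting rule for the classical structure constants, and Hodges and Yin [HY] proved that these constants lie in $\#\mathrm P$. The proof in [HY] has two halves.

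- The structural half shows that, for suitably chosen flags over a valued field, the Deodhar parameters of *every* solution have linearly independent valuations. Each solution therefore carries a discrete label.
- The effective half decides which labels occur, and how many solutions carry each.

We prove a structural theorem of this kind for curves of arbitrary degree. Let $X$ be the variety of complete flags in $\Bbb C^n$, $n\ge2$, and let $\Phi^0,\Phi^\infty$ be the two opposite coordinate flags. Suppose that $\ell(u)+\ell(v)+\ell(w)=\binom n2+2|d|$. For a general flag $\Phi$, the invariant $\langle\Omega_u,\Omega_v,\Omega_w\rangle_d$ is the number of maps $\mu:\Bbb P^1\to X$ of multidegree $d$ such that
$$\mu(0)\in\Omega_u(\Phi^0),\qquad \mu(\infty)\in\Omega_v(\Phi^\infty),\qquad \mu(1)\in\Omega_w(\Phi).\tag{0.1}$$

Put $D=n\binom{n+1}3$. We construct one general flag $\Phi$ over $\Bbb C(t)=\Bbb C(t_1,\dots,t_D)$, the same for all $u,v,w,d$. To every solution of (0.1) we attach, by elementary column operations, a list of nonzero *parameters* $c_j\in\overline{\Bbb C(t)}$. Choose any total order on the group $\Bbb Q^D$, and embed $\overline{\Bbb C(t)}$ in the field of Hahn series $\Bbb C((t^{\Bbb Q^D}))$.

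**Monomial Theorem.** *Let $u$, $v$ and $d$ be arbitrary, and let $w$ avoid the pattern $321$. There are explicit unitriangular integer $D\times D$ matrices $U^0$, depending on $n$, and $U$, depending on $u,v,w,d$, with the following properties. Every solution of (0.1) has exactly $D$ parameters, and the last $\ell(w)$ of them determine it. Moreover:*

*(i) The matrix $J=(\partial\log c_j/\partial\log t_i)$ satisfies $J^{\mathsf T}UJ=U^0$. In particular, $\det J=\pm1$.*

*(ii) The leading term of $c_j$ is $\zeta_jt^{\Lambda_j}$, where $\zeta_j$ is a root of unity. The rational matrix $\Lambda$ with rows $\Lambda_j$, which we call the label of the solution, satisfies $\Lambda^{\mathsf T}U\Lambda=U^0$. In particular, its rows are linearly independent.*

*(iii) Let $\iota(\Lambda)$ be the index of $\Bbb Z^D$ in the group generated by $\Bbb Z^D$ and the rows of $\Lambda$. The number of solutions with label $\Lambda$ is $n_\Lambda\,\iota(\Lambda)$ for an integer $n_\Lambda\ge0$, so that*
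$$\langle\Omega_u,\Omega_v,\Omega_w\rangle_d=\sum_{\Lambda^{\mathsf T}U\Lambda=U^0}n_\Lambda\,\iota(\Lambda).$$

The $321$-avoiding permutations include the special cycles of the quantum Pieri formula, all Grassmannian permutations, and their inverses. The theorem also applies to the invariants of all partial flag varieties (Remark 1.2). For arbitrary $w$ we obtain a weaker statement (Theorem 3.5).

This falls short of a quantum Littlewood–Richardson rule. We do not determine the integers $n_\Lambda$, and we do not prove that these invariants lie in $\#\mathrm P$. The effective half of [HY] rests on a linear structure for which we have no quantum analogue.

The proof goes as follows. The condition at the point $1$ is encoded by a modification of the trivial bundle at that point. Given the modification, *every* rational curve in $X$, of whatever degree, determines a tensor built from its parameters. Our second main result, the Reciprocity Law (Theorem 3.1), says that this tensor does not depend on the curve. One particular curve shows that its rank is $D$. A solution of (0.1) has at most $D$ parameters, and these must then be independent.

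The idea of deducing independence from the rank of a tensor is due to [HY]. Our parameters are those of Deodhar [De] and Marsh–Rietsch [MR] for the affine flag variety, whose connection with quantum cohomology goes back to Peterson (see [LS]). The central extension in Section 4 is of the kind introduced by Matsumoto [Ma], and the skew part of our tensor is analogous to the $K_2$-classes of Fock and Goncharov [FG]. The local computation in Section 5 is close to the commutation of curls with Chevalley generators in [LP]. Roots of unity arise from $K_2$ in a similar way in [CCGLS].

Sections 1 and 2 fix notation and construct the parameters. In Section 3 we prove the Monomial Theorem, assuming the Reciprocity Law and one statement about general modifications. Sections 4 and 5 supply these two proofs.

## 1. Gromov–Witten Invariants

For a flag $\Phi$ and $w\in S_n$, let
$$\Omega_w(\Phi)=\bigl\{G\in X\ \big|\ \dim (G_q\cap\Phi_{n-p})\ge\#\{i\le q\mid w(i)>p\}\ \text{for all } p,q\bigr\}.$$
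This Schubert variety has codimension $\ell(w)$. We take $\Phi^0_j=\langle e_{n-j+1},\dots,e_n\rangle$ and $\Phi^\infty_j=\langle e_1,\dots,e_j\rangle$.

A map $\mu:\Bbb P^1\to X$ is a flag of subbundles $\mathcal S_a$ of the trivial bundle. Its multidegree is given by $d_a=-\deg\mathcal S_a$. We put $d_0=d_n=0$ and $|d|=\sum d_a$. The following is standard (see [FP], [C-F, §4]).

**Theorem 1.1.** *Let $K\supset\Bbb C$ be algebraically closed, and let $\Phi\in X(K)$ lie over the generic point of $X$. If $\ell(u)+\ell(v)+\ell(w)=\binom n2+2|d|$, then (0.1) has exactly $\langle\Omega_u,\Omega_v,\Omega_w\rangle_d$ solutions over $K$.* □

**Remark 1.2.** By Peterson's comparison formula [W], every 3-point invariant of a partial flag variety equals an invariant of $X$ in which two of the three permutations, chosen at will, are unchanged. We therefore work on $X$ only.

Put $r_k(w)=\#\{i\le k\mid w(i)>k\}$. The *depth* of $w$ is
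$$\operatorname{dp}(w)=\sum_{k=1}^{n-1}r_k(w)=\sum_{w(i)>i}(w(i)-i).$$

**Theorem 1.3 ([PT]).** *One has $\operatorname{dp}(w)\le\ell(w)$, with equality if and only if $w$ avoids $321$.* □

## 2. The Parameters of a Curve

### 2.1 Bundles and chains

Let $K\supset\Bbb C$ be a field, $R=K[z,z^{-1}]$ and $\mathcal V=K(z)^n$. Define $e_i$ for all $i\in\Bbb Z$ by $e_{i+n}=ze_i$. A nonzero $f\in\mathcal V$ has a Laurent expansion $\sum a_ie_i$ at $z=0$. Let $o(f)$ be the least $i$ with $a_i\ne0$, and put $\alpha(f)=a_{o(f)}$.

A *chain* $B$ is an increasing sequence $(B_j)_{j\in\Bbb Z}$ of lattices in $\mathcal V$ over the local ring of $\infty$, with one-dimensional quotients $B_j/B_{j-1}$, together with generators $b_j$ of these quotients. We require $B_{j+n}=zB_j$ and $b_{j+n}=zb_j$. Let $p(f)$ be the least $j$ with $f\in B_j$, and write the class of $f$ in $B_j/B_{j-1}$ as $\beta(f)b_j$. In the *standard chain* $B^0$, the lattice $B^0_j$ is spanned by $e_{j-n+1},\dots,e_j$, and $b_j=e_j$.

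A *bundle* is a free $R$-submodule $E\subset\mathcal V$ of rank $n$. A family $(f_i)_{i\in\Bbb Z}$ with $f_{i+n}=zf_i$ is an *adapted basis* for $(E,B)$ if

- $f_1,\dots,f_n$ is an $R$-basis of $E$;
- $o(f_i)=i$ for all $i$;
- $\pi(i):=p(f_i)$ defines a bijection of $\Bbb Z$.

Adapted bases exist by the Birkhoff decomposition (cf. [PS, Ch. 8]).

For a finite sum $f=\sum a_if_i$, the numbers $o(f)$ and $p(f)$ are the least $i$ and the greatest $\pi(i)$ with $a_i\ne0$. Hence the $i$-th member of any other adapted basis involves $f_i$ and has $p\ge\pi(i)$. By symmetry, equality holds. It follows that $\pi$ and the scalars
$$h_i=\beta(f_i)/\alpha(f_i)$$
depend only on $(E,B)$.

An *inversion* is a pair $i<i'$ with $\pi(i)>\pi(i')$. Let $\ell(E,B)$ be the number of inversions modulo translation by $(n,n)$. If $\ell(E,B)=0$, then $\pi$ is a translation, and the $f_i$ are unique up to scalars.

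### 2.2 Steps

Fix $j$ and a line $l\ne Kb_j$ in the plane $B_{j+1}/B_{j-1}$. A *step of index $j$* replaces $B$ by the following chain $B'$. The lattice $B'_j$ is the preimage of $l$, the generator $b'_j\in l$ is the lift of $b_{j+1}$, and $b'_{j+1}$ is the class of $b_j$. These changes are repeated with period $n$, and nothing else changes.

Let $s_j$ be the periodic transposition of $j$ and $j+1$. Let $f,g$ be the members of an adapted basis for $(E,B)$ with $p(f)=j$ and $p(g)=j+1$, scaled so that $\beta(f)=\beta(g)=1$. Then $b'_j=g+cf$ for a unique $c\in K$. Relative to $E$, the step is of one of three types.

- *Down:* $o(f)>o(g)$. Replacing $g$ by $g+cf$ gives an adapted basis for $(E,B')$. The permutation becomes $s_j\pi$, the $h_i$ are unchanged, and $\ell$ drops by one.
- *Up:* $o(f)<o(g)$ and $c=0$. The basis remains adapted. The permutation becomes $s_j\pi$, the $h_i$ are unchanged, and $\ell$ grows by one.
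- *Level:* $o(f)<o(g)$ and $c\ne0$. Replacing $f$ by $f+c^{-1}g$ gives an adapted basis. The permutation is unchanged, $h_{o(f)}$ is multiplied by $c^{-1}$, and $h_{o(g)}$ is multiplied by $-c$.

In the last case $c$ does not depend on the adapted basis. We call it the *parameter* of the step.

### 2.3 Galleries

A map $\Bbb P^1\to X$ over $K$ is the same as a complete flag $F$ of $K(z)$-subspaces of $\mathcal V$, and we call $F$ a *curve*.

Given $(E,B)$, choose a generator $\phi_a$ of each $R$-module $(E\cap F_a)/(E\cap F_{a-1})$. Let $x_a$ be the maximum of $o(f)$, and $y_a$ the minimum of $p(f)$, over all $f\in F_a$ lifting $\phi_a$. The values of $o$ on $F_a\setminus0$ form the $a$ residue classes of $x_1,\dots,x_a$ modulo $n$. The same holds for $p$ and the $y_a$. For $a<b$ put
$$\chi_{ab}=\Bigl\lfloor\frac{y_a-y_b}n\Bigr\rfloor-\Bigl\lfloor\frac{x_a-x_b}n\Bigr\rfloor .$$
These integers do not depend on the generators. We write $m(F,E)=\sum_{a<b}\chi_{ab}$, computed with $B=B^0$.

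**Lemma 2.1.** *If $F$ has multidegree $d$ and satisfies the first two conditions in (0.1), then*
$$m(F,R^n)\le\tbinom n2+2|d|-\ell(u)-\ell(v).$$
*In case of equality one can take $x_a=u(a)$ and $y_a=n+1-v(a)+n(d_a-d_{a-1})$.*

*Proof.* Let $\phi_a$ generate $\mathcal S_a/\mathcal S_{a-1}$ over $K[z]$. If $\mu(0)$ and $\mu(\infty)$ lie in the Schubert cells indexed by $u'\ge u$ and $v'\ge v$, then $x_a=u'(a)$ and $y_a=n+1-v'(a)+n(d_a-d_{a-1})$. Summing over $a<b$ gives $m=\binom n2+2|d|-\ell(u')-\ell(v')$. □

**Lemma 2.2.** *Assume that all $\chi_{ab}<0$. Then $\pi(x_a)=y_a$, and the residue classes of $x_a$ and $x_b$ account for exactly $-\chi_{ab}$ inversions. Every adapted basis satisfies $F_a=\langle f_{x_1},\dots,f_{x_a}\rangle$.*

*Proof.* For $a<b$, exactly $-\chi_{ab}$ integers $k$ satisfy $x_a+kn>x_b$ and $y_a+kn<y_b$. No integer satisfies both opposite inequalities.

We construct lifts $f_{x_b}\in E\cap F_b$ of $\phi_b$ with $o=x_b$ and $p=y_b$, by induction on $b$. Start with any lift $f\in E\cap F_b$. If $o(f)<x_b$, then $o(f)=x_a+kn$ for some $a<b$, and subtracting a multiple of $z^kf_{x_a}$ increases $o(f)$. So we may assume $o(f)=x_b$.

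If $p(f)>y_b$, then $p(f)=y_a+kn$ for some $a<b$, and necessarily $x_a+kn>x_b$. Subtracting a multiple of $z^kf_{x_a}$ lowers $p(f)$ and preserves $o(f)$.

This gives one adapted basis as required. In any other, the member of index $x_b$ is a combination of the $f_i$ with $i\ge x_b$ and $\pi(i)\le y_b$, and all of these lie in $F_b$. □

Suppose that $y_a\equiv j+1$ and $y_b\equiv j\pmod n$, with $a<b$. The image of $F_a\cap B_{j+1}$ in $B_{j+1}/B_{j-1}$ is a line different from $Kb_j$. We call the corresponding step a *step toward $F$*. It does not depend on $E$. It replaces every $y_i$ by $s_j(y_i)$, as one sees on lifts realizing the minima. Thus it lowers $\chi_{ab}$ by one and preserves the other $\chi$'s.

A *gallery* for $F$ is a sequence of steps toward $F$, say $B^0,B^1,\dots,B^L$ with indices $j_1,\dots,j_L$. There are galleries at the end of which all $\chi_{ab}$ are as negative as we please. Indeed, for $C\gg0$ take a reduced word for the affine permutation
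$$y_a\longmapsto y_a+nC(2a-n-1).$$
Each of its letters interchanges two values as above. We use galleries of this form, with the indices chosen as a function of $C$ and of the residues of the $y_a$.

**Proposition 2.3.** *Let $\ell(E,B^0)=0$, and consider a gallery for $F$ at the end of which all $\chi_{ab}<0$.*

*(i) $\#\{\text{level steps}\}+2\,\#\{\text{down steps}\}=m(F,E)$.*

*(ii) If there are no down steps, the positions of the level steps are determined by the $x_a$, the $y_a$ and the indices.*

*(iii) If $E=R^n$, then $F$ is determined by the $x_a$, the indices, and the scalars $c$ of 2.2. It is defined over the field generated over $\Bbb C$ by the scalars of the level and down steps.*

*Proof.* By Lemma 2.2, $\ell(E,B^L)=L-m(F,E)$. This is also the number of up steps minus the number of down steps, which proves (i).

For (ii), note that the final permutation is known. A step of index $j$ which is not down is up precisely when the values $j,j+1$ are inverted after it. So the types can be read off backwards.

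For (iii), start from the basis $(e_i)$, update it as in 2.2, and apply Lemma 2.2. □

## 3. Quantum Schubert Calculus

### 3.1 The Reciprocity Law

A *modification* is an inclusion of bundles $E\subset E'$ such that $E'/E$ is killed by a power of $z-1$.

Given a curve $F$, there are integers $\epsilon_a\ge0$, with sum $\dim E'/E$, such that $(1-z)^{-\epsilon_a}\phi_a$ generates $(E'\cap F_a)/(E'\cap F_{a-1})$. Passing from $E$ to $E'$ preserves $x_a$ and lowers $y_a$ by $n\epsilon_a$. Therefore
$$m(F,E')=m(F,E)-\sum_{a<b}(\epsilon_a-\epsilon_b).\tag{3.1}$$

Choose a gallery for $F$ which is *long*, in the sense that at its end all the $\chi_{ab}$ for $E$ are less than $-\dim E'/E$. They are then negative for every bundle between $E$ and $E'$.

List the steps which are level for $E'$, in increasing order, followed by those which are level for $E$, in decreasing order. Their parameters $c_1,\dots,c_P$ are the *parameters of $F$*.

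Let $\varepsilon_i$, $i\in\Bbb Z/n$, be the standard orthonormal basis of $\Bbb Z^n$, and put $\alpha_j=\varepsilon_j-\varepsilon_{j+1}$. Attach to the $l$-th step of the gallery the root $s_{j_1}\cdots s_{j_{l-1}}\alpha_{j_l}$. Let $\gamma_1,\dots,\gamma_P$ be the roots attached to the steps in our list, and put $\hat\gamma_i=s_{\gamma_1}\cdots s_{\gamma_{i-1}}\gamma_i$. Define an upper unitriangular integer matrix $U(F)$ by
$$U(F)_{ik}=(\hat\gamma_i,\hat\gamma_k)\qquad(i<k).$$

Let $\Gamma$ be a vector space over a field of characteristic zero. Call a homomorphism $\nu:K^\times\to\Gamma$ *admissible* if $\nu(q)$ and $\nu(1-q)$ are linearly dependent for all $q\ne0,1$. Valuations are admissible, and so is $d\log:K^\times\to\Omega_{K/\Bbb C}$.

**Theorem 3.1 (Reciprocity Law).** *Fix a modification $E\subset E'$ and an admissible $\nu$. The tensor*
$$T=\sum_{i,k}U(F)_{ik}\ \nu(c_i)\otimes\nu(c_k)\in\Gamma\otimes\Gamma$$
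*is the same for all curves $F$ and all long galleries.*

The proof will be given in Section 5.

**Example 3.2.** Let $n=2$, $E=R^2$ and $E'=E+R\,(e_1+te_2)/(1-z)$. Let $F$ be the constant curve $\langle e_2+ce_1\rangle$, with $c,t\ne0$.

If $ct=1$, the only parameter is $1/t$, and $T=\nu(t)\otimes\nu(t)$. Otherwise the parameters are $c-1/t$, $c(ct-1)$ and $c$, and
$$U(F)=\begin{pmatrix}1&-2&2\\0&1&-2\\0&0&1\end{pmatrix}.$$
The symmetric part of $T$ is again $\nu(t)\otimes\nu(t)$. Its skew part is a multiple of $\nu(ct)\wedge\nu(1-ct)$, which is zero.

### 3.2 The general flag

From now on $E=R^n$ in this section. Put $\lambda_a=n(n-a)$. Let $Y$ be the variety of modifications $E'\supset E$ for which $E$ has a local basis $w_1,\dots,w_n$ at $z=1$ such that the vectors
$$v_a=(z-1)^{-\lambda_a}w_a$$
form a local basis of $E'$.

This is an orbit in the affine Grassmannian. It is irreducible of dimension $\sum_{a<b}(\lambda_a-\lambda_b)=D$. The rule $\Phi_j=\langle w_1(1),\dots,w_j(1)\rangle$ defines a surjective morphism $Y\to X$ (see [MV, §2]).

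We take for $E'$ the generic point of $Y$, and for $\Phi$ its image in $X$.

**Proposition 3.3.** *One has $\ell(E',B^0)=0$. There is a curve $F^0$ over $\Bbb C(Y)$ with exactly $D$ parameters $t_1,\dots,t_D$, and $\Bbb C(Y)=\Bbb C(t_1,\dots,t_D)$.*

This too is proved in Section 5. We put $U^0=U(F^0)$.

**Lemma 3.4.** *If a curve $F$ satisfies $\mu(1)\in\Omega_w(\Phi)$, then*
$$\epsilon_1+\dots+\epsilon_k\ \ge\ \lambda_{n-k+1}+\dots+\lambda_n+r_k(w)\qquad(1\le k<n).\tag{3.2}$$
*Consequently $m(F,E')\le m(F,E)+D-2\operatorname{dp}(w)$, with equality only if all the inequalities (3.2) are equalities.*

*Proof.* Write a local generator of $\bigwedge^k\mathcal S_k$ as
$$\sum_Ip_I\,w_I=\sum_Ip_I\,(z-1)^{\lambda_I}v_I,\qquad \lambda_I=\sum_{i\in I}\lambda_i .$$
The left side of (3.2) is the minimum of $\operatorname{ord}_1(p_I)+\lambda_I$ over all $k$-subsets $I$.

Let $I_0=\{n-k+1,\dots,n\}$. For $I\ne I_0$ we have $\lambda_I\ge\lambda_{I_0}+n$. The coefficient $p_{I_0}$ is the determinant of the map $\mathcal S_k\to E/\langle w_1,\dots,w_{n-k}\rangle$. At $z=1$ this map has a kernel of dimension at least $r_k(w)$, so $\operatorname{ord}_1(p_{I_0})\ge r_k(w)$. This proves (3.2).

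Finally,
$$\sum_{a<b}(\epsilon_a-\epsilon_b)=2\sum_{k<n}(\epsilon_1+\dots+\epsilon_k)-(n-1)\sum_a\lambda_a\ \ge\ -D+2\operatorname{dp}(w),$$
and we conclude by (3.1). □

### 3.3 The solutions

Let $K$ be the algebraic closure of $\Bbb C(t)$ in the field of Hahn series. For $f\in K^\times$, write the leading term of $f$ as $\operatorname{lc}(f)\,t^{\operatorname{val}(f)}$.

**Theorem 3.5.** *Let $w$ be arbitrary, and let $F$ be a solution of (0.1). For every admissible $\nu$ such that $\nu(t_1),\dots,\nu(t_D)$ are independent, the span of the $\nu(c_j)$ contains all the $\nu(t_i)$. The valuations of the parameters of the steps which are level for $E$ span a space of dimension at least $2\operatorname{dp}(w)-\ell(w)$.*

*Proof.* The Reciprocity Law, applied to $F$ and $F^0$, gives
$$\sum U(F)_{jk}\,\nu(c_j)\otimes\nu(c_k)=\sum U^0_{ik}\,\nu(t_i)\otimes\nu(t_k).\tag{3.3}$$
Since $U^0$ is invertible, the contractions of the right side with linear forms fill the span of the $\nu(t_i)$. The contractions of the left side lie in the span of the $\nu(c_j)$. This proves the first assertion.

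By Lemmas 2.1 and 3.4,
$$m(F,E)\le\ell(w),\qquad m(F,E')\le D+\ell(w)-2\operatorname{dp}(w).\tag{3.4}$$
By Proposition 2.3(i), at most $m(F,E')$ parameters come from $E'$. The second assertion follows by taking $\nu=\operatorname{val}$. □

*Proof of the Monomial Theorem.* By Theorem 1.3, $\operatorname{dp}(w)=\ell(w)$. By (3.4) and Proposition 2.3(i), a solution $F$ has at most $D$ parameters. By Theorem 3.5 it has at least $D$. So equality holds in Lemma 2.1 and in (3.2), and no step is down for $E$ or for $E'$.

The integers $x_a,y_a,\epsilon_a$ are therefore the same for all solutions, and we may use the same indices for all their galleries. By Proposition 2.3(ii), the matrix $U=U(F)$ is the same for all solutions, and it is computed from $u,v,w,d$ alone. By Proposition 2.3(iii), the $\ell(w)$ parameters coming from $E$ determine $F$.

Taking $\nu=d\log$ in (3.3) gives (i). Taking $\nu=\operatorname{val}$ gives $\Lambda^{\mathsf T}U\Lambda=U^0$.

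Next let $\psi:\Bbb C^\times\to\Bbb Q$ be any homomorphism, and put
$$\nu=(\operatorname{val},\ \psi\circ\operatorname{lc}):K^\times\to\Bbb Q^D\oplus\Bbb Q .$$
This map is admissible:

- if $q$ or $1-q$ has positive valuation, then $\nu$ vanishes on the other;
- if $q$ has negative valuation, then $\nu(q)=\nu(1-q)$;
- otherwise both values lie in the line $0\oplus\Bbb Q$.

By Theorem 3.5, the span of the $D$ vectors $\nu(c_j)$ contains $\Bbb Q^D\oplus0$, so it equals this space. Thus every $\psi$ kills $\operatorname{lc}(c_j)$, which must be a root of unity. This proves (ii).

Finally, the group $\operatorname{Hom}(\Bbb Q^D/\Bbb Z^D,\Bbb C^\times)$ acts on Hahn series by rescaling monomials, and it fixes $\Bbb C(t)$. It permutes the solutions with label $\Lambda$. The stabilizer of a solution is trivial on the rows of $\Lambda$, so it lies in a subgroup of index $\iota(\Lambda)$. The size of each orbit is therefore a multiple of $\iota(\Lambda)$, and (iii) follows from Theorem 1.1. □

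## 4. Reflections and Modifications

### 4.1 A central extension

Let $\mathcal W=\Gamma^n\rtimes S_n$ be the group of affine maps $\xi\mapsto s\xi+\delta$ of $\Gamma^n$. For a root $\gamma$ and $g\in\Gamma$, let $r(\gamma,g)$ be the reflection $\xi\mapsto s_\gamma\xi+g\gamma$.

Put $[\delta,\delta']=\sum_i\delta_i\otimes\delta'_i$. Let $\widetilde{\mathcal W}$ be the set of triples $(\delta,s,T)$, with $T\in\Gamma\otimes\Gamma$ and $T+T^{\mathsf T}=[\delta,\delta]$, multiplied by the rule
$$(\delta,s,T)(\delta',s',T')=(\delta+s\delta',\ ss',\ T+T'+[\delta,s\delta']).$$
This is a central extension of $\mathcal W$ by the space of skew tensors. The kernel is uniquely divisible, so each $\kappa\in\mathcal W$ of finite order has a unique lift $\tilde\kappa$ of finite order. By uniqueness, these lifts are compatible with conjugation.

**Lemma 4.1.** *Let $\Gamma_1\subset\Gamma$ be a subspace of dimension at most one, and let $H\subset\mathcal W$ be conjugate to $\Gamma_1^n\rtimes S_n$. Every relation among elements of $H$ of finite order holds also for their lifts.*

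*Proof.* We may assume that $H=\Gamma_1^n\rtimes S_n$. The bracket is symmetric on $\Gamma_1^n$, so $(\delta,s)\mapsto(\delta,s,\frac12[\delta,\delta])$ is a homomorphism on $H$. It takes elements of finite order to elements of finite order. □

In particular, $\tilde r(\gamma,g)=(g\gamma,s_\gamma,g\otimes g)$. By induction, the third component of $\tilde r(\gamma_1,g_1)\cdots\tilde r(\gamma_P,g_P)$ is
$$\sum_ig_i\otimes g_i+\sum_{i<k}(\hat\gamma_i,\hat\gamma_k)\,g_i\otimes g_k.\tag{4.1}$$

Fix an admissible $\nu$, and note that $\nu(-1)=0$. To a bundle $E$ and a chain $B$ we attach $\theta(E,B)\in\mathcal W$, defined by
$$\bigl(\theta(E,B)\xi\bigr)_{\pi(i)}=\xi_i+\nu(h_i),$$
with indices taken modulo $n$. By 2.2, a step $B\to B'$ of index $j$ gives
$$\theta(E,B')=s_j\,r\,\theta(E,B).\tag{4.2}$$
Here $r=r(\alpha_j,\nu(c))$ if the step is level with parameter $c$, and $r=1$ otherwise.

### 4.2 Elementary modifications

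Let $E\subset E'$ be a modification with $\dim E'/E=1$. Then $E'=E+Rf/(1-z)$ for some $f\in E$ with nonzero class in $E/(z-1)E$.

Choose an adapted basis for $(E,B)$ in which this class has as few nonzero coordinates as possible, and rescale it so that these coordinates equal $1$. Let $I\subset\Bbb Z$ be the corresponding periodic set of indices.

Then $\pi$ is increasing on $I$. Indeed, if $i<i'$ were an inversion in $I$, replacing $f_i$ by $f_i+f_{i'}$ would make $I$ smaller.

Enumerate $I$ increasingly as $(i_k)_{k\in\Bbb Z}$, with $i_{k+e}=i_k+n$. Put
$$g_k=f_{i_k},\qquad g'_k=\frac{g_k+g_{k+1}+\dots+g_{k+e-1}}{1-z}.$$
Define $\eta\in\Gamma^n$ by $\eta_{\pi(i)}=\nu(\beta(f_i))$.

**Lemma 4.2.** *(i) The $g'_k$, together with the $f_i$ for $i\notin I$, form an adapted basis for $(E',B)$. One has*
$$g'_k-g'_{k+1}=g_k,\qquad p(g'_k)=p(g_{k-1}),\qquad\beta(g'_k)=-\beta(g_{k-1}).$$
*In particular, $\pi(1)+\dots+\pi(n)$ drops by $n$.*

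*(ii) The element $\kappa(B)=\theta(E',B)\,\theta(E,B)^{-1}$ has finite order. It fixes every point which agrees with $\eta$ in the coordinates belonging to $\pi(I)$. If $e=1$, then $\kappa(B)=1$.*

*Proof.* The first identity follows from $g_{k+e}=zg_k$, and it shows that the new family generates $E'$. The leading term of $g'_k$ at $0$ is that of $g_k$. Since $\pi$ increases on $I$, its leading term at $\infty$ is that of $-z^{-1}g_{k+e-1}=-g_{k-1}$. This proves (i).

Both $\theta(E,B)$ and $\theta(E',B)$ take the point $(\nu(\alpha(f_i)))_i$ to $\eta$. So $\kappa(B)$ fixes $\eta$. Its linear part is a cycle of length $e$ on the residues in $\pi(I)$, which proves (ii). □

## 5. Proofs of the Reciprocity Law and of Proposition 3.3

### 5.1 One step and one modification

**Lemma 5.1.** *Let $\dim E'/E=1$, and let $B\to B'$ be a step of index $j$. Let $r$ and $r'$ be the elements in (4.2) for $E$ and $E'$ respectively. Then*
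$$\tilde\kappa(B')\,\tilde s_j\,\tilde r=\tilde s_j\,\tilde r'\,\tilde\kappa(B).$$

*Proof.* By (4.2), the relation $s_j\kappa(B')s_j=r'\kappa(B)\,r$ holds in $\mathcal W$, and its left side has finite order. By Lemma 4.1, it suffices to place $r$, $r'$ and $\kappa(B)$ in one conjugate of a group $\Gamma_1^n\rtimes S_n$.

Move the origin to a fixed point $\eta$ of $\kappa(B)$. Then $\kappa(B)$ becomes a permutation, and $r(\alpha_j,g)$ becomes $r(\alpha_j,\,g-\eta_j+\eta_{j+1})$. We must show that the shifted elements $g-\eta_j+\eta_{j+1}$ belonging to $r$ and $r'$ lie on a line.

This is clear if $r=1$ or $r'=1$. If $j$ or $j+1$ does not belong to $\pi(I)$, then Lemma 4.2(ii) lets us choose $\eta$ so that the shifted element of $r$ is zero.

There remains the case in which the step is level for both bundles, and $j=p(g_k)$, $j+1=p(g_{k+1})$ for some $k$. Take $\eta$ as in 4.2. The line $l\subset B_{j+1}/B_{j-1}$ defining the step is spanned by $g_{k+1}+q\,g_k$, where
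$$q=c\,\beta(g_{k+1})/\beta(g_k).$$
So the shifted element of $r$ is $\nu(q)$.

For $E'$, the members of the adapted basis with $p=j$ and $p=j+1$ are $g'_{k+1}$ and $g'_{k+2}$. Their coefficients $\beta$ are those of $g_k$ and $g_{k+1}$, up to sign. By Lemma 4.2(i),
$$g'_{k+1}\equiv-g_k,\qquad g'_{k+2}\equiv-g_k-g_{k+1}\pmod{B_{j-1}}.$$
Hence $l$ is spanned by $g'_{k+2}+(q-1)\,g'_{k+1}$, and the shifted element of $r'$ is $\nu(q-1)$. Since $\nu$ is admissible, the lemma follows. □

### 5.2 Proof of the Reciprocity Law

Fix a sequence of elementary modifications $E=E_0\subset E_1\subset\dots\subset E_M=E'$. For a chain $B$, put
$$k(B)=\tilde\kappa_M(B)\cdots\tilde\kappa_1(B),$$
where $\kappa_i$ belongs to $E_{i-1}\subset E_i$.

Let $B^0,\dots,B^L$ be a long gallery for a curve $F$. For each bundle $E_i$, put
$$\rho(E_i)=(\tilde s_{j_L}\tilde r_L)\cdots(\tilde s_{j_1}\tilde r_1),$$
with the $r_l$ given by (4.2). Applying Lemma 5.1 to each of the $LM$ pairs of a step and a modification, we get
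$$k(B^L)\,\rho(E)=\rho(E')\,k(B^0).$$

Lemma 2.2 applies to every $(E_i,B^L)$, and shows that any two residue classes contain an inversion. So each set $I$ in 4.2 is a single residue class, and $k(B^L)=1$ by Lemma 4.2(ii). Therefore
$$\rho(E')^{-1}\rho(E)=k(B^0),$$
which depends neither on $F$ nor on the gallery.

Move the factors $\tilde s_{j_l}$ to the left in $\rho(E)$ and in $\rho(E')$. They cancel in the quotient, and what remains is
$$\tilde r(\gamma_1,\nu(c_1))\cdots\tilde r(\gamma_P,\nu(c_P)).$$
By (4.1), its third component is the tensor $T$ of Theorem 3.1. □

### 5.3 Proof of Proposition 3.3

**Lemma 5.2.** *If $\ell(E_1,B^0)=0$, and $E_1\subset E_2$ is a general modification with prescribed elementary divisors, then $\ell(E_2,B^0)=0$.*

*Proof.* Let the permutation of $E_1$ be $i\mapsto i+s$, and let $k=\dim E_2/E_1$. By Lemma 4.2(i), the permutation $\pi$ of $E_2$ has average displacement $s-k$. Hence $\ell(E_2,B^0)=0$ if and only if $\pi(i)\ge i+s-k$ for all $i$. Equivalently, for $1\le i\le n$, no nonzero $f\in E_2$ has $o(f)\ge i$ and $p(f)<i+s-k$. This is the vanishing of $H^0$ for $n$ vector bundles on $\Bbb P^1$, so it is an open condition.

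Suppose first that $E_2=E_1+(z-1)^{-1}W$, for a $k$-plane $W\subset E_1/(z-1)E_1$. The condition then says that $W$ is complementary to the span of $f_i,\dots,f_{i+n-k-1}$ for each $i$. This holds for general $W$.

For arbitrary elementary divisors, take a succession of general modifications of this special kind, whose dimensions are the parts of the conjugate partition. It has the prescribed elementary divisors, so the open set is nonempty. □

The lemma gives the first assertion of Proposition 3.3. For a point $E'\in Y$ with $\ell(E',B^0)=0$, let $(f'_i)$ be an adapted basis, and define
$$F^0_a=\langle f'_1,\dots,f'_a\rangle .$$
For this curve, $\epsilon_1+\dots+\epsilon_k$ is the order of the pole of $f'_1\wedge\dots\wedge f'_k$ at $z=1$, measured in $\bigwedge^kE$. It is at most $\lambda_1+\dots+\lambda_k$. Equality for all $k$ is an open condition. It says that, in the fibre of $E'$ at $1$,

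(∗) the flag $F^0$ is opposite to the flag $\langle v_n\rangle\subset\langle v_{n-1},v_n\rangle\subset\cdots$.

To see that (∗) holds somewhere, reverse the roles of the two bundles. Choose $E_*\subset R^n$ general among the sub-bundles with elementary divisors $\lambda$ at $z=1$. Then (∗) holds for the modification $E_*\subset R^n$. By Lemma 5.2, applied to $(z-1)^{\lambda_1}R^n\subset E_*$, we have $\ell(E_*,B^0)=0$.

The automorphism of $\mathcal V$ taking an adapted basis of $E_*$ to $(e_i)$ preserves $o$ and changes $p$ by a constant. It therefore takes $R^n$ to a point of $Y$ with $\ell=0$ at which (∗) holds. So (∗) holds at the generic point $E'$, and there $\epsilon_a=\lambda_a$.

By (∗), we can add to each $v_a$ a combination of $v_{a+1},\dots,v_n$, with coefficients regular at $1$, so that $v_a\in F^0_a$. Since $\lambda$ is decreasing, the vectors $(z-1)^{\lambda_a}v_a$ still form a local basis of $E$. It follows that
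$$E'=\sum_a(z-1)^{-\lambda_a}\,(E\cap F^0_a).\tag{5.1}$$

The definition of $F^0$ gives $m(F^0,E')=0$, so no step is level for $E'$. By (3.1), $m(F^0,E)=D$.

Let $b$ be the number of down steps for $E$. By Proposition 2.3 and (5.1), the generic point $E'$ of $Y$ is defined over the subfield of $\Bbb C(Y)$ generated by the $D-b$ scalars of the level and down steps. Since $\dim Y=D$, we get $b=0$. Thus $F^0$ has exactly $D$ parameters, and they generate $\Bbb C(Y)$. □
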